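\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Pack}{Pack}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Arbitrary Cantor sets]{Classifying arbitrary Cantor sets by their dimension partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrelli, Hare and Molter classified the Cantor sets defined by monotone sequences according to their $h$-Hausdorff and $h$-packing measures. We extend the classification to all Cantor sets, and to all infinite compact subsets of Euclidean space, by a condition on the tails of covers and packings. We also find the exact complexity of this classification. It is that of equality of analytic sets, already among the rearrangements of any one sequence of gaps.
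\end{abstract}

\maketitle

\section{Introduction}

Sets with the same Hausdorff and packing dimensions can often be told apart by the measures $H^h$ and $P^h$, when $h$ runs through the whole class $\D$ of dimension functions (see Section \ref{sec-measures}). Cabrelli, Hare and Molter \cite{CHM} collected this information in one invariant.

\begin{definition}
Let $\cH_0^E$, $\cH_1^E$ and $\cH_\infty^E$ consist of the $h\in\D$ for which $H^h(E)$ is, respectively, zero, positive and finite, or infinite. Define $\cP_0^E$, $\cP_1^E$ and $\cP_\infty^E$ in the same way from $P^h(E)$. The indexed family of the intersections $\cH_\alpha^E\cap\cP_\beta^E$ is the \emph{dimension partition} of $E$.
\end{definition}

By a Cantor set we mean a non-empty, compact, perfect subset of $\mathbb R$ of Lebesgue measure zero. Every non-increasing summable sequence $a$ gives rise to a distinguished Cantor set $C_a$ with gaps of lengths $a_n$, studied in \cite{BT}, \cite{CMMS} and \cite{GMS}. The main theorem of \cite{CHM} says that $C_a$ and $C_b$ have the same dimension partition exactly when $a$ and $b$ are weak tail-equivalent.

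The proof depends on the fact that $C_a$ is $h$-regular for some $h$, that is, both of its $h$-measures are positive and finite. A general Cantor set has no such $h$. Nor is its partition determined by the lengths of its gaps, as the work of Besicovitch and Taylor \cite{BT} and of Hare, Mendivil and Zuberman \cite{HMZ} on rearrangements shows. We refer to \cite{ACM} for a recent survey. We know of no earlier classification of general Cantor sets by their partitions.

In this paper we remove the monotonicity hypothesis altogether. We apply the tail inequality of \cite{CHM} to the diameters in covers and packings, allowing finitely many of these to be merged. This defines weak tail-equivalence for sets (Definition \ref{def-weak}), with no reference to dimension functions or measures. We prove that \emph{two infinite compact subsets of Euclidean space have the same dimension partition if and only if they are weak tail-equivalent} (Theorem \ref{main}). The result has one-sided versions for Hausdorff and packing measures separately, and for the sets $C_a$ it reduces to the theorem of \cite{CHM}.

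The general criterion quantifies over families of covers and packings, and one would like a test as simple as the one for monotone sequences. We show that none exists. \emph{Equality of dimension partitions is Borel bireducible with equality of analytic sets, and so is its restriction to the Cantor sets with any prescribed gap lengths} (Theorem \ref{complexity}). In particular, the relation is $\boldsymbol\Pi^1_2$-complete, and even deciding whether a rearrangement of $C_a$ has the partition of $C_a$ is not a Borel problem. Finally, the classification by Hausdorff measures alone is complete coanalytic.

Descriptive set theory was applied to packing measures by Mattila and Mauldin \cite{MM}, who showed that packing dimension is not a Borel function of a compact set. Our coding of analytic sets by infinite sets of scales was suggested by the completeness results of Becker, Kahane and Louveau \cite{BKL}, in the form given by Greb\'{\i}k and Hru\v{s}\'ak \cite{GH}. Merged covers are a kind of weighted cover, and their use in a separation argument is in the spirit of Howroyd \cite{Ho}. A different comparison of covers with sequences is studied in \cite{ZN}.

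\section{Dimension Functions and Measures}\label{sec-measures}

Only the values of a dimension function near $0$ matter. We therefore let $\D$ be the set of continuous, non-decreasing functions $h$ on $[0,1]$ which vanish at $0$, increase strictly near $0$, and satisfy $h(2x)\le D_h\,h(x)$ for some constant $D_h$. We write $g\preceq h$ if $g\le ch$ for some $c$, and $g\equiv h$ if $g\preceq h\preceq g$. Equivalent functions have comparable measures.

All sets lie in Euclidean spaces, and $|B|$ is the diameter of $B$. Let $0<\delta\le1$. A \emph{$\delta$-cover} of a compact set is a finite cover by non-empty open sets of diameter less than $\delta$. A \emph{$\delta$-packing} of a set is a finite family of disjoint open balls, centered in the set, of diameter less than $\delta$. The infimum of $\sum h(|B_i|)$ over $\delta$-covers of $E$ is $H^h_\delta(E)$, and the supremum over $\delta$-packings is $P^h_\delta(E)$. As $\delta\to0$ these tend to the Hausdorff measure $H^h(E)$ and to the packing pre-measure $P^h_0(E)$. The packing measure is
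\[
P^h(E)=\inf\Big\{\sum_i P_0^h(A_i):E=\bigcup_i A_i\Big\}.
\]
Recall that $H^h$ and $P^h$ are translation invariant Borel measures without atoms, and that $H^h\le P^h\le P_0^h$. The pre-measure is monotone, finitely subadditive and unchanged by taking closures (see \cite{TT}). The set $E$ is \emph{$h$-regular} if $0<H^h(E)\le P^h(E)<\infty$.

An \emph{exhaustion} of a compact set $E$ is an increasing sequence of non-empty compact sets with union $E$. The facts just listed give
\begin{equation}\label{exh}
P^h(E)=\inf\Big\{\sup_i P_0^h(E_i):\{E_i\}\text{ is an exhaustion of }E\Big\}.
\end{equation}
A \emph{portion} of a set is a non-empty, relatively open subset of it.

Let $\Phi$ be the set of non-zero, continuous, concave, non-decreasing functions $\phi$ on $[0,1]$ with $\phi(0)=0$. For $\phi\in\Phi$ and a positive integer $d$, the function $\phi(x^d)$ belongs to $\D$ and has doubling constant $2^d$.

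\begin{lemma}\label{concave}
Every $h\in\D$ is equivalent to $\phi(x^d)$ for some $\phi\in\Phi$ and some $d$.
\end{lemma}

\begin{proof}
Take $2^d\ge D_h$, so that $h(y)\le 2^d(y/x)^dh(x)$ for $x\le y$. The function $\phi(t)=\inf_{0<x\le1}h(x)(1+t/x^d)$ is concave and non-decreasing, and it satisfies $2^{-d}h(y)\le\phi(y^d)\le2h(y)$.
\end{proof}

Part (a) of the next lemma is due to Feng, Hua and Wen \cite{FHW} for powers and to Wen and Wen \cite{WW} for doubling functions. We give a proof because we need to know the constant.

\begin{lemma}\label{fhw}
Let $K$ be non-empty and compact, and let $h\in\D$.

(a) If $P_0^h(K)<\infty$, then $P_0^h(K)\le D_hP^h(K)$.

(b) If $P_0^h(U)=\infty$ for every portion $U$ of $K$, then $P^h(K)=\infty$.
\end{lemma}

\begin{proof}
(a) For a non-empty closed set $A\subseteq K$, put $U_\eta=\{x\in K:\dist(x,A)<\eta\}$ and $L=\inf_\eta P_0^h(U_\eta)$. We claim that $L\le D_hP_0^h(A)$.

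Given $\eps>0$, fix $\eta$ such that $P_\delta^h(U_\eta)<L+\eps$ for all small $\delta$. For such a $\delta$, take a $\delta$-packing $\{B_i\}$ of $U_\eta$ with $\sum h(|B_i|)>L-\eps$. Call $B_i$ \emph{far} if its center is at distance greater than $|B_i|/4$ from $A$. After being shrunk to half their size, the far balls are at positive distance from $A$. They can then be added to any sufficiently fine packing of $U_{\eta'}$, for small $\eta'$. Hence $\sum_{\rm far}h(|B_i|/2)\le\eps$. Each of the other balls contains a ball of half its size centered in $A$. Thus
\[
P_\delta^h(A)\ge\sum_i h(|B_i|/2)-\eps\ge (L-\eps)/D_h-\eps,
\]
and the claim follows.

Now let $K=\bigcup_{k\ge1}A_k$. By the claim, $\overline{A_k}$ has a neighborhood in $K$ of pre-measure at most $D_hP_0^h(A_k)+\eps2^{-k}$. Finitely many of these neighborhoods cover $K$, so $P_0^h(K)\le D_h\sum P_0^h(A_k)+\eps$.

(b) If $K=\bigcup A_k$, then some $\overline{A_k}$ contains a portion of $K$, by Baire's theorem.
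\end{proof}

\begin{lemma}\label{exhaust}
Let $E$ be non-empty and compact, and let $\mathcal F\subseteq\D$. Suppose that every non-empty compact $K\subseteq E$ has a portion $U$ such that $P_0^h(U)<\infty$ for all $h\in\mathcal F$. Then $E$ has an exhaustion $\{E_i\}$ such that $P_0^h(E_i)$ is finite and at most $D_hP^h(E)$, for all $i$ and all $h\in\mathcal F$.
\end{lemma}

\begin{proof}
Call $A\subseteq E$ small if $P_0^h(A)<\infty$ for all $h\in\mathcal F$. Let $W$ be the union of the relatively open subsets of $E$ which are covered by countably many small sets. By Lindel\"of's theorem, $W$ is so covered. If $K=E\setminus W$ were non-empty, it would have a small portion $K\cap V$, with $V$ open. Then $E\cap V\subseteq W$, which is absurd. So $W=E$. Finite unions and closures of small sets are small, hence $E$ has an exhaustion by small sets. Now apply Lemma \ref{fhw}(a).
\end{proof}

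It follows from the next result that, for compact sets, $\cH^E_\infty$ determines $\cH^E_0$ and $\cP^E_\infty$ determines $\cP^E_0$. The Hausdorff case goes back to Besicovitch \cite{Be}. The packing case combines Lemma \ref{fhw} with the corresponding argument for pre-measures of Garc\'{\i}a and Shmerkin \cite{GS}, who also showed that it fails for $G_\delta$ sets.

\begin{proposition}\label{null}
Let $E$ be non-empty and compact, and let $h\in\D$. Then $H^h(E)=0$ if and only if $H^g(E)<\infty$ for some $g\in\D$ with $h(x)/g(x)\to0$ as $x\to0$. The same holds for packing measure.
\end{proposition}

\begin{proof}
Sufficiency is immediate. For necessity we take $g=\sum_{k\ge1}\min(h,\eps_k)$, where $0<\eps_k\le2^{-k}$. Any such $g$ lies in $\D$ and satisfies $h/g\to0$.

If $H^h(E)=0$, choose for each $i$ a $1/i$-cover with $h$-sum at most $1/i$. Let $L_i$ be its cardinality and put $\eps_k=2^{-k}/\max_{i\le k}L_i$. The $g$-sum of the $i$-th cover is at most $1+L_i\sum_{k>i}\eps_k\le2$.

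If $P^h(E)=0$, Lemmas \ref{fhw}(b) and \ref{exhaust} give an exhaustion with $P_0^h(E_k)=0$ for all $k$. Take $\delta_k$ with $P^h_{\delta_k}(E_k)\le2^{-k-1}$. A $1$-packing of $E_k$ has boundedly many balls of diameter at least $\delta_k$. So, if $\eps_k$ is small enough, every $1$-packing of $E_k$ has $\min(h,\eps_k)$-sum at most $2^{-k}$. Then $P_0^g(E_i)\le iP_0^h(E_i)+\sum_{k>i}2^{-k}\le1$, and $P^g(E)\le1$ by \eqref{exh}.
\end{proof}

For regular sets the partition is easy to describe.

\begin{proposition}\label{regular}
Let $E$ be compact and $h$-regular, and let $g\in\D$. Then $H^g(E)$ is zero, positive and finite, or infinite according as $\ell=\varliminf_{x\to0}g(x)/h(x)$ is. The same relation holds between $P^g(E)$ and $L=\varlimsup_{x\to0}g(x)/h(x)$.
\end{proposition}

\begin{proof}
The definitions give $H^g(E)\ge\ell H^h(E)$ and $P^g(E)\le LP^h(E)$. For $A\subseteq E$, let $N(x)$ be the largest number of disjoint open balls of diameter $x$ centered in $A$. The doubles of such balls cover $A$, so for every $f\in\D$,
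\[
H^f(A)\le D_f\varliminf_{x\to0}N(x)f(x),\qquad \varlimsup_{x\to0}N(x)f(x)\le P_0^f(A).
\]
Hence $H^g(A)\le D_g\ell P_0^h(A)$ when $\ell$ and $P_0^h(A)$ are finite, and $P_0^g(A)\ge L'H^h(A)/D_h$ for every finite $L'\le L$. Summing over countable decompositions of $E$ gives $H^g(E)\le D_g\ell P^h(E)$ and $P^g(E)\ge LH^h(E)/D_h$.
\end{proof}

\section{Tails of sequences}

\subsection{Cantor sets with given gaps}

Let $a=\{a_n\}$ be positive, non-increasing and summable, with tails $r_n=r_n^{(a)}=\sum_{i\ge n}a_i$. We write $\cC_a$ for the family of Cantor sets with left endpoint $0$ whose gaps have the lengths $a_n$, in any arrangement. Every Cantor set is a translate of a member of some $\cC_a$. The set $C_a\in\cC_a$ is built in steps: at step $k\ge0$ there are $2^k$ intervals, and the gaps $a_{2^k},\dots,a_{2^{k+1}-1}$ are removed from them, one from each, from left to right.

Let $h_a$ be the piecewise linear function with nodes $h_a(r_n/n)=1/n$, equal to $1$ beyond $r_1$. The quotient $h_a(x)/x$ is non-increasing, so $h_a$ is subadditive and belongs to $\D$. We use the following result.

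\begin{theorem}[{\cite[Thm. 4.1]{CHM}, building on \cite{CMMS,GMS}}]\label{chm}
The set $C_a$ is $h_a$-regular.
\end{theorem}

The inequality $r_n^{(a)}\ge r_{jn}^{(b)}/j$ says that $h_b(r_n^{(a)}/n)\ge1/(jn)$. Consequently
\begin{equation}\label{wte}
h_a\preceq h_b\iff\text{for some integer $j$, }\ r_{jn}^{(b)}\le j\,r_n^{(a)}\text{ for all }n.
\end{equation}
The sequences $a$ and $b$ are \emph{weak tail-equivalent}, in the sense of \cite{CHM}, if this condition holds in both directions.

The next lemma is the covering argument of \cite{BT}; see also \cite{HMZ}.

\begin{lemma}\label{bt}
(a) For small $x$, every $E\in\cC_a$ can be covered by at most $4/h_a(x)$ intervals of length $x$. In particular, $H^g(E)\le4\varliminf_{x\to0}g(x)/h_a(x)$ for all $g\in\D$.

(b) $\sum h_a(a_n)=\infty$.
\end{lemma}

\begin{proof}
Removing the $n$ largest gaps leaves $n+1$ intervals of total length $r_{n+1}$. If $r_{n+1}/(n+1)\le x<r_n/n$, they can be covered by $2(n+1)\le4/h_a(x)$ intervals of length $x$. This proves (a). The length of each of the $n+1$ intervals is the sum of the gaps inside it. Subadditivity therefore gives $H^{h_a}(C_a)\le\lim_n\sum_{i>n}h_a(a_i)$, and (b) follows from Theorem \ref{chm}.
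\end{proof}

\subsection{Families of finite sequences}

Let $u=\{u_i\}$ be a finite sequence in $(0,1]$. For $n\ge0$, let $R_n(u)$ be the sum of the terms which remain when the $n$ largest are deleted. We put $\phi[u]=\sum\phi(u_i)$ and $u^d=\{u_i^d\}$, and $\oplus$ denotes concatenation. For a family $\cU$ of sequences, $\cU^d=\{u^d:u\in\cU\}$.

\begin{definition}\label{def-dom}
Let $j$ be a positive integer. We write $u\le_jv$ if
\[
R_{jn}(u)\le j\,R_n(v)\quad\text{for all }n\ge0.
\]
For non-empty families $\cU,\cV$ we write $\cU\le_j\cV$ if there are $m\ge1$ and members $u^{(1)},\dots,u^{(m)}$ of $\cU$ and $v^{(1)},\dots,v^{(m)}$ of $\cV$, repetitions allowed, such that
\[
u^{(1)}\oplus\dots\oplus u^{(m)}\le_jv^{(1)}\oplus\dots\oplus v^{(m)}.
\]
\end{definition}

The first relation is the inequality in \eqref{wte}, with tails indexed from $0$. It is a form of the majorization of Hardy, Littlewood and P\'olya \cite{HLP}. Together with a minimax argument, this observation gives the following lemma.

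\begin{lemma}\label{minimax}
(a) If $\cU\le_j\cV$, then
\begin{equation}\label{infsup}
\inf_{u\in\cU}\phi[u]\le j\sup_{v\in\cV}\phi[v]\quad\text{for all }\phi\in\Phi.
\end{equation}

(b) Suppose that $\cV$ contains sequences with arbitrarily many terms. If \eqref{infsup} holds with strict inequality for every $\phi\in\Phi$, then $\cU\le_j\cV$.
\end{lemma}

\begin{proof}
Let $S_t(u)=\sum\min(u_i,t)$. Arrange $u$ in non-increasing order, follow it by zeros, and put $u_0=1$. Then $S_t(u)\le nt+R_n(u)$, with equality when $u_{n+1}\le t\le u_n$. Hence
\[
S_t(u)=\min_{n\ge0}\big(nt+R_n(u)\big),\qquad R_n(u)=\max_{0\le t\le1}\big(S_t(u)-nt\big).
\]
It follows that $u\le_jv$ if and only if $S_t(u)\le jS_t(v)$ for all $t\in(0,1]$. On a finite set, each $\phi\in\Phi$ agrees with a non-negative combination of the functions $\min(\cdot,t)$. So $u\le_jv$ implies $\phi[u]\le j\phi[v]$. Applying this to the concatenations and dividing by $m$ proves (a).

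For (b), let $\Psi$ be the set of concave, non-decreasing $\psi:(0,1]\to[0,1]$ with $\psi(1)=1$. It is convex, and compact under pointwise convergence. For each $\psi\in\Psi$ there are $u\in\cU$ and $v\in\cV$ with $\psi[u]<j\psi[v]$. Indeed, if $\psi(0+)=0$ this is the hypothesis, and otherwise $\psi[v]$ is unbounded on $\cV$. By compactness, finitely many pairs $(u^{(k)},v^{(k)})$, $1\le k\le l$, serve for all $\psi$.

The vectors $\big(j\psi[v^{(k)}]-\psi[u^{(k)}]\big)_{k\le l}$, $\psi\in\Psi$, thus form a compact convex set disjoint from $(-\infty,0]^l$. Separating the two sets, we find $m_k\ge0$ with
\[
\min_{\psi\in\Psi}\sum_km_k\big(j\psi[v^{(k)}]-\psi[u^{(k)}]\big)>0.
\]
After a small perturbation and a rescaling, the $m_k$ are positive integers. Let $u$ be the concatenation of $m_k$ copies of each $u^{(k)}$, and form $v$ likewise. Taking $\psi=\min(\cdot,t)/t$ gives $S_t(u)\le jS_t(v)$ for all $t$, that is, $u\le_jv$.
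\end{proof}

\section{Classification of Compact Sets}

We identify a cover or a non-empty packing with the sequence of its diameters, and write $\Cov_\delta(E)$ and $\Pack_\delta(E)$ for the families of $\delta$-covers and $\delta$-packings of $E$. A family is \emph{fine} if, for every $\delta>0$, it has a member all of whose terms are less than $\delta$.

A \emph{covering system} of a compact set $F$ is a fine subfamily of $\Cov_1(F)$. A \emph{packing system} of $F$ is a family $\bigcup_i\Pack_{\delta_i}(F_i)$, where $\{F_i\}$ is an exhaustion of $F$ and $0<\delta_i\le1$. If $F$ is infinite, systems of either kind contain sequences with arbitrarily many terms.

\begin{definition}\label{def-weak}
Let $E$ and $F$ be infinite compact sets.

(a) We write $E\lesssim_HF$ if for every positive integer $d$ and every covering system $\cV$ of $F$ there is a $j$ such that $\Cov_\delta(E)^d\le_j\cV^d$ for all $\delta$.

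(b) We write $E\lesssim_PF$ if for every positive integer $d$ and every packing system $\cV$ of $F$ there are a $j$ and an exhaustion $\{E_i\}$ of $E$ such that $\cU^d\le_j\cV^d$ for all $i$ and all fine $\cU\subseteq\Pack_1(E_i)$.

(c) The sets $E$ and $F$ are \emph{weak tail-equivalent} if both relations hold in both directions.
\end{definition}

\begin{theorem}\label{onesided}
For infinite compact sets $E$ and $F$,
\[
E\lesssim_HF\iff\cH_\infty^E\subseteq\cH_\infty^F,\qquad
E\lesssim_PF\iff\cP_\infty^E\subseteq\cP_\infty^F.
\]
\end{theorem}

\begin{proof}
Given $d$ and a system $\cV$ of $F$, put
\[
\tilde\phi(x)=\phi(x^d),\qquad\|\phi\|=\sup_{v\in\cV}\phi[v^d]\in(0,\infty]\qquad(\phi\in\Phi).
\]
Then $H^{\tilde\phi}(F)<\infty$ if and only if $\|\phi\|<\infty$ for some covering system. By \eqref{exh}, $P^{\tilde\phi}(F)<\infty$ if and only if $\|\phi\|<\infty$ for some packing system.

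($\Rightarrow$) By Lemma \ref{concave} it is enough to consider functions $h=\tilde\phi$. Suppose $E\lesssim_HF$ and $H^h(F)<\infty$. Choose a covering system with $\|\phi\|<\infty$, and the corresponding $j$. Lemma \ref{minimax}(a) gives $H^h_\delta(E)\le j\|\phi\|$ for all $\delta$, so $H^h(E)<\infty$.

Suppose $E\lesssim_PF$ and $P^h(F)<\infty$. Choose a packing system with $\|\phi\|<\infty$, and the corresponding $j$ and $\{E_i\}$. If $P_0^h(E_i)>j\|\phi\|+1$, the packings of $E_i$ whose $h$-sum exceeds $j\|\phi\|+1$ form a fine family. This contradicts Lemma \ref{minimax}(a). Hence $P^h(E)\le j\|\phi\|+1$, by \eqref{exh}.

($\Leftarrow$) Fix $d$ and a system $\cV$ of the relevant kind, and let $M$ stand for $H$ or $P$ accordingly. The hypothesis gives
\begin{equation}\label{finite}
\|\phi\|<\infty\ \Longrightarrow\ M^{\tilde\phi}(E)<\infty.
\end{equation}
Let $t$ be a term of some member of $\cV^d$. If $\|\phi\|=1$, concavity gives $\phi\le1/t$. Therefore, whenever $\|\phi_k\|=1$ for $k\ge1$,
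\begin{equation}\label{sum}
\phi=\sum_k2^{-k}\phi_k\quad\text{belongs to $\Phi$ and satisfies }\|\phi\|\le1.
\end{equation}
It follows that there is a constant $C$ with
\begin{equation}\label{uniform}
M^{\tilde\phi}(E)\le C\|\phi\|\quad\text{for all }\phi\in\Phi.
\end{equation}
Otherwise we could choose the $\phi_k$ with $M^{\tilde\phi_k}(E)\ge4^k$, and the function in \eqref{sum} would violate \eqref{finite}.

In the Hausdorff case take $j>C$. For every $\delta$ and $\phi$ we have $H_\delta^{\tilde\phi}(E)<j\|\phi\|$. Lemma \ref{minimax}(b) yields $\Cov_\delta(E)^d\le_j\cV^d$.

In the packing case we need one exhaustion which works for the whole class $\mathcal F=\{\tilde\phi:\|\phi\|<\infty\}$. Suppose that the hypothesis of Lemma \ref{exhaust} fails for a compact set $K\subseteq E$. Let $\{U_k\}$ be a countable base of portions of $K$, and choose $\phi_k$ with $\|\phi_k\|=1$ and $P_0^{\tilde\phi_k}(U_k)=\infty$. For the function $\phi$ in \eqref{sum}, every portion of $K$ has infinite $\tilde\phi$-packing pre-measure. By Lemma \ref{fhw}(b), this contradicts \eqref{finite}.

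So Lemma \ref{exhaust} applies. Together with \eqref{uniform}, it gives an exhaustion with $P_0^{\tilde\phi}(E_i)\le2^dC\|\phi\|$ for all $i$ and $\phi$. Take $j>2^dC$. If $\cU\subseteq\Pack_1(E_i)$ is fine, then $\inf_{u\in\cU}\phi[u^d]$ is finite and at most $P_0^{\tilde\phi}(E_i)$, hence less than $j\|\phi\|$. Lemma \ref{minimax}(b) yields $\cU^d\le_j\cV^d$.
\end{proof}

The classification follows.

\begin{theorem}\label{main}
Let $E$ and $F$ be arbitrary Cantor sets or, more generally, infinite compact subsets of Euclidean spaces. The following are equivalent:
\begin{enumerate}
\item $\cH_\infty^E=\cH_\infty^F$ and $\cP_\infty^E=\cP_\infty^F$;
\item $E$ and $F$ have the same dimension partition;
\item $E$ and $F$ are weak tail-equivalent.
\end{enumerate}
If $F$ is $h$-regular, these conditions are also equivalent to:
\begin{enumerate}
\item[(4)] $E$ is $h$-regular.
\end{enumerate}
\end{theorem}

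\begin{proof}
(1 $\Leftrightarrow$ 3) is Theorem \ref{onesided}.

(1 $\Rightarrow$ 2) Proposition \ref{null} gives $\cH_0^E=\cH_0^F$ and $\cP_0^E=\cP_0^F$. The classes with index $1$ consist of the remaining functions, so they agree as well.

(2 $\Rightarrow$ 1) and (2 $\Rightarrow$ 4) are immediate.

(4 $\Rightarrow$ 2) follows from Proposition \ref{regular}.
\end{proof}

In the monotone case we recover \cite[Thm. 4.4]{CHM}, and the two uses of the term weak tail-equivalent agree.

\begin{corollary}
The sets $E=C_a$ and $F=C_b$ satisfy (1)--(3) if and only if $h_a\equiv h_b$, and this holds if and only if the sequences $a$ and $b$ are weak tail-equivalent.
\end{corollary}

\begin{proof}
By Theorem \ref{chm} we may use (4) with $h=h_b$. By Proposition \ref{regular}, $C_a$ is $h_b$-regular exactly when $h_a\equiv h_b$. Now apply \eqref{wte}.
\end{proof}

\section{Cantor sets associated to trees}

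To see how far Definition \ref{def-weak} could be simplified, we encode an arbitrary analytic set in a dimension partition. Throughout this section $a$ is any positive, non-increasing, summable sequence, and $h=h_a$.

Let $\N=\{0,1,\dots\}$, and let $y|n$ denote the first $n$ terms of $y$. A \emph{tree} is a set $T$ of pairs $(s,w)\in\bigcup_n(\{0,1\}^n\times\N^n)$ which is closed under taking initial segments. The trees form a compact metrizable space in the product topology. The sets
\[
A_T=\{y\in2^\N:\text{for some }w\in\N^\N,\ (y|n,w|n)\in T\text{ for all }n\}
\]
are exactly the analytic subsets of $2^\N$ (see \cite{Ke}).

\subsection{The Cantor sets $E_T$}

Put $c_m=a_{2m-1}$. By Lemma \ref{bt}(b) and monotonicity, $\sum h(c_m)=\infty$. The gaps $c_m$ will carry the coding.

\emph{Blocks.} Order the finite binary words by length and then lexicographically. To each word $s$ we assign a finite interval $B_s$ of positive integers, lying to the right of the intervals assigned to earlier words. Suppose this has been done for all words of length less than $n$. Let $M_n$ be one more than the total number of elements of these blocks, and put
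\[
Q_n=2^{n+1}M_n,\qquad q_n=6Q_n^{n+1}.
\]
Choose $\rho_n\in(0,1)$ such that
\begin{equation}\label{rho}
h(\rho_n)\le1/q_n,\qquad\rho_n\le c_m\ \text{ for all $m$ in these blocks}.
\end{equation}
Now take the words $s$ of length $n$ in turn. Choose $N=\min B_s$ so large that
\begin{equation}\label{short}
\sum_{m\ge N}c_m<\rho_n
\end{equation}
and, for every earlier word $s'$ and every $m'\in B_{s'}$,
\begin{equation}\label{apart}
\frac{h(c_{m'})}{c_{m'}}\sum_{m\ge N}c_m\le\frac1{q_n},\qquad \#B_{s'}\cdot h(c_N)\le\frac1{q_n}.
\end{equation}
Then choose $\#B_s$ to be a multiple of $q_n$ so large that
\begin{equation}\label{long}
\sum_{m\in B_s}h(c_m)\ge q_n.
\end{equation}
Split $B_s$ into its residue classes modulo $q_n$. The gaps $c_m$ of one class, listed by increasing $m$, form a \emph{comb} of $B_s$. We order the $q_n$ combs by their first indices. None of these choices depends on a tree.

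\emph{Labels.} Fix a tree $T$. A \emph{label} of length $n$ is a pair $(s,\zeta)\in\{0,1\}^n\times\{0,1,2\}^n$, regarded as a word in an alphabet of six letters. Suppose that $\zeta$ ends in $2$ and contains $i+1$ twos. Cut $\zeta$ after each $2$, and let $p,w_1,\dots,w_i$ be the numbers of ones in the successive pieces. If $(s|i,(w_1,\dots,w_i))\in T$, we call the label \emph{active}, with \emph{strength} $p$. Note that $p\le n$. All other labels are inactive.

This definition has two consequences for $y\in2^\N$ and $z\in\{0,1,2\}^\N$.
\begin{enumerate}
\item[(A1)] If $(y|n,z|n)$ is active for infinitely many $n$, then $y\in A_T$, and all these labels have the same strength.
\item[(A2)] If $y\in A_T$, $p\in\N$ and $S\subseteq\N$ is infinite, then there is a $z$ such that $(y|n,z|n)$ is active with strength $p$ for infinitely many $n\in S$.
\end{enumerate}
For (A2), write $p$ and then a witness $w$ for $y$ into $z$, padding with zeros so that every $2$ falls at a position in $S$.

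\emph{Nodes.} We build a hierarchy of labelled nodes, ordered from left to right on each level. Level $0$ has one node, with the empty label. Each node $J$ will receive a list $b^J$ of gaps, and will have one more child than it has gaps. The children alternate with the gaps.

Suppose that level $n$ has at most $M_n$ nodes. Since $6Q_n^nM_n\le q_n$, we can reserve $6Q_n^n$ combs of $B_s$ for each node of that level with a label of the form $(s,\zeta)$. We hand out the combs in order, from left to right, so that none is reserved twice. The list $b^J$ consists of six consecutive groups, indexed by the six letters.
\begin{itemize}
\item If the label of $J$ is active with strength $p$, then $b^J$ is the concatenation of its first $6Q_n^p$ combs, with $Q_n^p$ combs in each group.
\item If the label is inactive, then $b^J$ consists of the first gaps of its first six combs, with one gap in each group.
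\end{itemize}
The child immediately to the left of a gap in the group $e$ gets the label of $J$ followed by $e$. The last child gets the same label as its neighbor. The number of nodes of level $n+1$ is one more than the number of gaps used so far. It is therefore at most $M_{n+1}$, and the construction continues.

Realize each node as a closed interval, whose length is the sum of the gaps given to it and to its descendants, and fill it with its children and gaps in order. The points which lie in a node of every level form a Cantor set $K_T$. The labels of the nodes containing a point of $K_T$ spell out its \emph{address} $(y,z)$. By \eqref{short} and \eqref{rho}, the nodes of level $n$ have total length less than $\rho_n$, and every gap in the list of such a node is at least $\rho_{n+1}$.

\emph{The remaining gaps.} Let $G=C_{a'}$, where $a'_n=a_{2n}$. Since $r_{2n}^{(a)}/2\le r_n^{(a')}\le r_n^{(a)}$, the set $G$ is $h$-regular, by \eqref{wte} and Theorem \ref{chm}. Fix points $\xi_1<\xi_2<\cdots$ of $G$ which are not endpoints of $G$ or of its gaps. Place $K_T$ so that it starts at the right endpoint of $G$. For each $m$ such that $c_m$ was not used in $K_T$, cut the set at $\xi_m$ and insert a gap of length $c_m$, keeping both of its endpoints.

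The result is a Cantor set $E_T\in\cC_a$. It is obtained by translating countably many pieces of $G$ and $K_T$, which overlap in countably many points. So, for all $g\in\D$,
\begin{equation}\label{add}
H^g(E_T)=H^g(G)+H^g(K_T),\qquad P^g(E_T)=P^g(G)+P^g(K_T).
\end{equation}

The map $T\mapsto E_T$ is continuous for the Hausdorff metric. Indeed, the order in which the gaps $a_1,\dots,a_N$ occur in $E_T$ is decided by finitely many levels, and hence by the membership of finitely many given pairs in $T$. Two sets of $\cC_a$ in which this order is the same are at distance at most $r_{N+1}$.

\subsection{Packing measure of the sets $E_T$}

Fix $g\in\D$. For a list $b=(b_1,\dots,b_k)$ of lengths, put
\[
X(b)=\{0,\,b_1,\,b_1+b_2,\,\dots,\,b_1+\dots+b_k\},\qquad\pi_n(b)=P^g_{\rho_n}(X(b)).
\]
The quantity $\pi_n(b)$ is non-decreasing in each $b_i$ and subadditive under concatenation. Deleting the first or the last entry of $b$ lowers it by at most $g(\rho_n)$.

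For a word $s$ of length $n$, let $\lambda_s(g)$ be the value of $\pi_n$ on the first comb of $B_s$. Let $b$ be any comb of $B_s$, and let $b^-$ be $b$ without its last entry. Term by term, the first comb dominates $b$, while $b^-$ dominates the first comb without its first entry. Therefore
\begin{equation}\label{comb}
\lambda_s(g)-g(\rho_n)\le\pi_n(b^-)\le\pi_n(b)\le\lambda_s(g).
\end{equation}

The point of the next result is that the condition in it depends on $T$ only through $A_T$.

\begin{proposition}\label{test}
Let $g\in\D$ and $g\preceq h$. If
\begin{equation}\label{cond}
\sup_nQ_n^p\,\lambda_{y|n}(g)<\infty\quad\text{for all }y\in A_T\text{ and all }p\in\N,
\end{equation}
then $P^g(K_T)=0$. Otherwise $P^g(K_T)=\infty$.
\end{proposition}

\begin{proof}
By \eqref{rho}, $g(\rho_n)=O(1/q_n)$. So $Q_n^pg(\rho_n)\to0$ for each $p$.

Assume \eqref{cond}. Let $Z_k$ be the set of $x\in K_T$ such that, for every $n\ge k$, the node $J$ of level $n$ containing $x$ satisfies $\pi_n(b^J)\le1/Q_n$. An inactive node has $\pi_n(b^J)\le7g(\rho_n)$. By \eqref{comb}, an active node with label $(s,\zeta)$ and strength $p$ has $\pi_n(b^J)\le6Q_n^p\lambda_s(g)$. Using (A1), and \eqref{cond} with $p+2$ in place of $p$, we see that $K_T=\bigcup_kZ_k$. It remains to show that $P_0^g(Z_k)=0$.

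Fix $n_0\ge k$ and a $\delta$-packing of $Z_k$. At most $M_{n_0}$ balls have a center which is the only center in its node of level $n_0$. Assign each of the other balls to the smallest node containing its center and another center.

Consider the balls assigned to a node $J$, of level $n\ge n_0$. Their radii are at most $|J|<\rho_n$, and their centers lie in distinct children of $J$. Collapsing each child to a point turns $J\cap K_T$ into a copy of $X(b^J)$. The children have total length less than $\rho_{n+1}$ and the gaps between them are at least $\rho_{n+1}$, so distances between these centers shrink by a factor of at most $2$. Halving the balls thus produces a $\rho_n$-packing of $X(b^J)$. Since $J$ meets $Z_k$, the balls assigned to $J$ have $g$-sum at most $D_g/Q_n$. Hence
\[
P_\delta^g(Z_k)\le M_{n_0}\,g(\delta)+D_g\sum_{n\ge n_0}\frac{M_n}{Q_n}=M_{n_0}\,g(\delta)+D_g2^{-n_0}.
\]
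Let $\delta\to0$ and then $n_0\to\infty$.

Now assume that \eqref{cond} fails. There are $y\in A_T$, $p\in\N$ and an infinite set $S$ along which $Q_n^p\lambda_{y|n}(g)\to\infty$. Take $z$ as in (A2), and shrink $S$ so that $(y|n,z|n)$ is active with strength $p$ for all $n\in S$. Let $Z$ be the compact set of points with address $(y,z)$. Every node has children labelled by all six extensions of its label, so every node labelled $(y|n,z|n)$ meets $Z$.

Let $J$ be such a node, with $n\in S$. One group of $b^J$ consists of $Q_n^p$ combs for which the children immediately to the left of the gaps all meet $Z$. For each such comb $b$, these children correspond to the points of $X(b^-)$. Take a $\rho_n$-packing of $X(b^-)$ and move each center to a point of $Z$ in the corresponding child. Distances do not decrease, so the balls stay disjoint. Discard the first and the last ball. The others lie between the two discarded centers, so balls coming from different combs are disjoint. By \eqref{comb},
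\[
P^g_{\rho_n}(Z\cap J)\ge Q_n^p\big(\lambda_{y|n}(g)-3g(\rho_n)\big),
\]
and the right side tends to infinity along $S$. Every portion of $Z$ contains a set $Z\cap J$ of this kind for all large $n\in S$, and $\rho_n\to0$. So every portion has infinite pre-measure, and $P^g(Z)=\infty$ by Lemma \ref{fhw}(b).
\end{proof}

Next we produce a dimension function which detects a single point of $2^\N$.

\begin{lemma}\label{detect}
For each $y\in2^\N$ there is a $g_y\in\D$, with $g_y\preceq h$, such that for every tree $T$, $P^{g_y}(K_T)=\infty$ if $y\in A_T$ and $P^{g_y}(K_T)=0$ if $y\notin A_T$.
\end{lemma}

\begin{proof}
Let $Y=\bigcup_nB_{y|n}$ and
\[
g_y(x)=x+\sup_{m\in Y}\,h(c_m)\min(1,x/c_m).
\]
Since $h(c_m)\to0$, this function is continuous. It is strictly increasing, it vanishes at $0$, and $g_y(x)/x$ is non-increasing. So $g_y$ is a subadditive member of $\D$. As $h(x)/x$ is non-increasing, we have $g_y(x)\le x+h(x)$ and $g_y\preceq h$.

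Let $b$ be the first comb of $B_{y|n}$. Its entries are non-increasing and less than $\rho_n$. Hence the balls of diameters $b_i$, centered at the left endpoints of the corresponding gaps, form a $\rho_n$-packing of $X(b)$. By \eqref{long},
\[
\lambda_{y|n}(g_y)\ge\sum_ih(b_i)\ge\frac1{q_n}\sum_{m\in B_{y|n}}h(c_m)\ge1.
\]
Thus $Q_n\lambda_{y|n}(g_y)$ is unbounded.

Now let $s\ne y|n$ have length $n$. Every block contained in $Y$ is either earlier or later than $B_s$. The two inequalities in \eqref{apart} control these two cases, and with \eqref{short} they give
\[
\sum_{m\in B_s}g_y(c_m)\le\rho_n+2/q_n.
\]
In a packing of a subset of the line, each ball but the last has radius at most the distance to the next center. By subadditivity and \eqref{rho},
\[
\lambda_s(g_y)\le2\sum_{m\in B_s}g_y(c_m)+g_y(\rho_n)=O(1/q_n).
\]
So $Q_n^p\lambda_{y'|n}(g_y)$ is bounded for every $y'\ne y$ and every $p$. Proposition \ref{test} finishes the proof.
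\end{proof}

\begin{theorem}\label{trees}
The continuous map $T\mapsto E_T\in\cC_a$ has the following properties.
\begin{enumerate}
\item $E_T$ has the same classes $\cH_0,\cH_1,\cH_\infty$ and the same packing dimension as $C_a$.
\item $E_T$ and $E_{T'}$ have the same dimension partition if and only if $A_T=A_{T'}$.
\item $E_T$ and $C_a$ have the same dimension partition if and only if $A_T=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{add} and Lemma \ref{bt}(a), $H^g(G)\le H^g(E_T)\le4\varliminf g/h$. Both $G$ and $C_a$ are $h$-regular, so Proposition \ref{regular} gives the first assertion. It also shows that $G$ and $C_a$ have packing dimension $\inf\{t:x^t\preceq h\}$. This number bounds the packing dimension of $E_T$ from below, by \eqref{add}, and its upper box dimension from above, by Lemma \ref{bt}(a).

(2) If $g\not\preceq h$, then $P^g(E_T)\ge P^g(G)=\infty$. If $g\preceq h$, then $P^g(G)<\infty$, and by \eqref{add} and Proposition \ref{test} the value of $P^g(E_T)$ depends on $T$ only through $A_T$. Together with (1), this shows that $A_T$ determines the partition. Conversely, Lemma \ref{detect} gives $A_T=\{y:g_y\in\cP_\infty^{E_T}\}$.

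(3) If $A_T=\emptyset$, then $P^h(K_T)=0$. So $E_T$ is $h$-regular and has the partition of $C_a$. The converse now follows from (2).
\end{proof}

\section{Complexity of the Classification}

We use the terminology of \cite{Ke}. Let $\mathcal K$ be the space of non-empty compact subsets of a given Euclidean space, with the Hausdorff metric. In the case of the line, each $\cC_a$ is a Borel subset of $\mathcal K$.

An equivalence relation $R$ is \emph{Borel reducible} to $R'$ if there is a Borel map $f$ such that $x\,R\,x'$ is equivalent to $f(x)\,R'\,f(x')$. Two relations are \emph{bireducible} if each is reducible to the other. By \emph{equality of analytic sets} we mean the relation $A_T=A_{T'}$ on trees.

An analytic set $W\subseteq2^\N\times2^\N$ is the projection of the set of branches of a tree on $2\times2\times\N$. Taking sections of this tree gives a continuous map $x\mapsto T_x$ with $A_{T_x}=W_x$. Every standard Borel space has a Borel injection into $2^\N$. So, for an analytic subset $W$ of any product of two standard Borel spaces, the relation $W_x=W_{x'}$ is Borel reducible to equality of analytic sets.

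\begin{theorem}\label{complexity}
For every positive, non-increasing, summable sequence $a$, the following relations are Borel bireducible with one another:
\begin{enumerate}
\item equality of dimension partitions on $\cC_a$;
\item equality of dimension partitions on $\mathcal K$;
\item equality of analytic sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) reduces to (2), and (3) reduces to (1) by Theorem \ref{trees}.

To reduce (2) to (3), regard $\D$ as a Borel subset of $C[0,1]$. By Proposition \ref{null}, the pair $(\cH_\infty^E,\cP_\infty^E)$ is a complete invariant. It is therefore enough to show that $H^g(E)=\infty$ and $P^g(E)=\infty$ are analytic conditions on $(E,g)\in\mathcal K\times\D$. We argue along the lines of \cite{MM}, where $g$ is fixed.

The function $H_\delta^g(E)$ is upper semicontinuous in $(E,g)$, so $H^g(E)$ is Borel. For an open set $V$, the function $P_\delta^g(K\cap V)$ is lower semicontinuous in $(K,g)$, because the balls of a packing can be moved once they have been shrunk slightly. So $P_0^g(K\cap V)$ is Borel. By Lemmas \ref{fhw} and \ref{exhaust} and by \eqref{exh}, $P^g(E)=\infty$ if and only if at least one of the following holds:
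\begin{itemize}
\item there is a $K\in\mathcal K$, contained in $E$, such that $P_0^g(K\cap V)=\infty$ for every rational open ball $V$ meeting $K$;
\item for each $k\in\N$ there is a $K\in\mathcal K$, contained in $E$, with $k<P_0^g(K)<\infty$.
\end{itemize}
Both conditions are analytic.
\end{proof}

\begin{corollary}\label{complete}
For every such $a$, equality of dimension partitions on $\cC_a$ has the following properties.

(i) It is $\boldsymbol\Pi^1_2$-complete, and so is one of its equivalence classes.

(ii) The class of $C_a$ is complete coanalytic.

(iii) Every analytic or coanalytic equivalence relation on a Polish space is Borel reducible to it.
\end{corollary}

\begin{proof}
(i) The relation is $\boldsymbol\Pi^1_2$, because equality of analytic sets is. Every $\boldsymbol\Pi^1_2$ subset of $2^\N$ has the form $\{x:W_x=2^\N\}$ with $W$ analytic. The continuous map $x\mapsto E_{T_x}$ reduces it to the class of $E_T$, where $T$ is the full tree.

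(ii) By Theorem \ref{main}, this class is defined by $H^{h_a}(E)>0$ and $P^{h_a}(E)<\infty$, so it is coanalytic. By Theorem \ref{trees}(3), the complete coanalytic set of well-founded trees reduces to it.

(iii) Apply the remark preceding Theorem \ref{complexity}, taking for $W$ the relation or its complement.
\end{proof}

Weak tail-equivalence of sequences is an $F_\sigma$ condition. By Corollary \ref{complete}, no Borel condition on the lengths and positions of the gaps can take its place for general Cantor sets. Neither can an analytic, a coanalytic or a $\boldsymbol\Sigma^1_2$ condition.

The sets $E_T$ are distinguished only by their packing measures. We finish by showing that the problem becomes simpler when packing measures are ignored, but is still not Borel.

\begin{theorem}
The set of pairs $(E,F)$ of Cantor sets such that $\cH_\alpha^E=\cH_\alpha^F$ for $\alpha=0,1,\infty$ is coanalytic, and every coanalytic subset of $2^\N$ is a Borel preimage of it.
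\end{theorem}

\begin{proof}
The set is coanalytic because $H^g(E)$ is Borel in $(E,g)$.

Choose disjoint finite intervals $I_s$ of positive integers, indexed by the binary words, with $\#I_s\ge2\min I_s$. For $y\in2^\N$ put $Y=\bigcup_nI_{y|n}$. Let $F_y$ consist of the points of the middle-third Cantor set whose digits vanish outside $Y$. Let $f_y\in\D$ be piecewise linear with
\[
f_y(3^{-k})=3^{-k}+2^{-\#(Y\cap[1,k])}.
\]
The mass distribution principle, applied to the uniform measure on $F_y$, gives $H^{f_y}(F_y)>0$.

For a non-empty compact $Z\subseteq2^\N$, the set $F(Z)=\bigcup_{y\in Z}F_y$ is a Cantor set. If $y\notin Z$ and $n$ is large, no element of $Z$ begins with $s=y|n$. Then $F(Z)$ is covered by $2^{\min I_s}$ intervals of length $3^{-\max I_s}$, whose $f_y$-sum is at most $2^{1-\min I_s}$. Hence $H^{f_y}(F(Z))=0$.

Let $\Gamma\subseteq2^\N$ be coanalytic. Its complement is the projection of a $G_\delta$ subset of $2^\N\times(2^\N\setminus\{00\dots\})$. So there are compact sets $W_k\subseteq2^\N\times2^\N$, with non-empty sections $Z_k(x)$, such that $x\in\Gamma$ if and only if $\bigcup_kZ_k(x)=2^\N$.

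The intervals of all steps of the middle-third construction have finite total length. Fix disjoint translates of them in a bounded part of $[2,\infty)$, accumulating at a single point. For each $k$, cut $F(Z_k(x))$ along the intervals of step $k$ and move the pieces by these translations. Together with the limit point, the pieces form a Cantor set $L_x$, and
\[
H^g(L_x)=\sum_kH^g\big(F(Z_k(x))\big)\quad\text{for all }g\in\D.
\]
The set $\{(x,\xi):\xi\in L_x\}$ is compact, so $x\mapsto L_x$ is Borel.

Put $L_x'=L_x\cup F(2^\N)$. If $x\in\Gamma$, then $H^g(L_x)\le H^g(L'_x)\le2H^g(L_x)$ for all $g$, and the two sets have the same Hausdorff classes. If $x\notin\Gamma$, take $y$ outside $\bigcup_kZ_k(x)$. Then $H^{f_y}(L_x)=0<H^{f_y}(L'_x)$.
\end{proof}

\end{document}
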